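\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\ep}{\varepsilon}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Independent neighborhoods at and beyond the random bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph contains no triangle $T^{(r)}$ exactly when the neighborhood of every $(r-1)$-set is independent. Bohman, Mubayi and Picollelli found such hypergraphs on $n$ points with independence number $O((n\log n)^{1/r})$, where the implied constant is large and unspecified. For every $r\ge3$ we obtain independence number at most $(1+o(1))((r-1)(r-1)!\,n\log n)^{1/r}$, so that
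\[ r(T^{(r)},K_s^{(r)})\ge(1-o(1))\frac{s^r}{(r-1)\,r!\,\log s}. \]
This matches a random hypergraph of the largest admissible density, and the same formula is conjectured to be sharp for graphs. We show that it is not sharp for $r=4$, where we replace $1/72$ by $1/(36+12\sqrt6)$. We also deduce an upper bound within a factor $r(r-1)/(r-2)$ of our general lower bound.
\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $F$ and $G$, the Ramsey number $r(F,G)$ is the least $n$ such that every $r$-graph on $n$ points contains $F$ or has $G$ in its complement. Write $K_s^{(r)}$ for the complete $r$-graph on $s$ points. For graphs, Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{K} showed that $r(K_3,K_s)$ has order $s^2/\log s$, and later work has concerned the constant. The current bounds are
\begin{equation}\label{r3s}
\Big(\frac12-o(1)\Big)\frac{s^2}{\log s}\le r(K_3,K_s)\le(1+o(1))\frac{s^2}{\log s}.
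\end{equation}
The upper bound is Shearer's~\cite{S}. The triangle-free process gives the lower constant $1/4$~\cite{BK,FGM}. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} raised this to $1/3$ and conjectured that the truth is $1/2$, and Hefty, Horn, King and Pfender~\cite{HHKP} then reached $1/2$. We study the corresponding question for the following hypergraph.

\begin{definition}
The triangle $T^{(r)}$ has vertex set $R\cup a$, where $R$ and $a$ are disjoint sets of sizes $r-1$ and $r$. Its edges are $a$ and the $r$ sets $R\cup\{v\}$ with $v\in a$.
\end{definition}

Thus $T^{(2)}=K_3$, and $H$ is $T^{(r)}$-free if and only if the neighborhood $\{v:R\cup\{v\}\in H\}$ of each $(r-1)$-set $R$ is independent. Bohman, Frieze and Mubayi~\cite{BFM} determined $r(T^{(r)},K_s^{(r)})$ up to logarithmic factors. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} proved the upper bound $O(s^r/\log s)$, with a constant exceeding $(3r-4)/(r-1)!$. Bohman, Mubayi and Picollelli~\cite{BMP} matched this order by showing that the $T^{(r)}$-free process ends with independence number $O((n\log n)^{1/r})$. Their argument follows the process only while all neighborhoods have size at most a small multiple of $(n\log n)^{1/r}$, so the resulting constant is large. We know of no later improvement.

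There is a natural target. A $T^{(r)}$-free $r$-graph with no independent $s$-set has all neighborhoods smaller than $s$, so its density is at most about $p=s/n$. In the random $r$-graph of this density, independent $s$-sets disappear when $p\binom sr\sim s\log(n/s)$, that is, when
\begin{equation}\label{random}
n\sim\frac{s^r}{(r-1)\,r!\,\log s}.
\end{equation}
We call \eqref{random} the \emph{random bound}. For $r=2$ it is the lower bound in \eqref{r3s}. Our main result is that it can be attained in every uniformity.

\begin{theorem}\label{main}
For fixed $r\ge3$ there is a $T^{(r)}$-free $r$-graph on $n$ points with independence number at most $(1+o(1))\big((r-1)(r-1)!\,n\log n\big)^{1/r}$.
\end{theorem}

\begin{corollary}\label{cor}
For fixed $r\ge3$, $\displaystyle r(T^{(r)},K_s^{(r)})\ge(1-o(1))\frac{s^r}{(r-1)\,r!\,\log s}$.
\end{corollary}

By analogy with the conjecture in~\cite{CJMS}, one would expect Corollary~\ref{cor} to be sharp for all $r$. This is false. For $r=4$ its constant is $1/72$, whereas $36+12\sqrt6<65.4$.

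\begin{theorem}\label{four}
$\displaystyle r(T^{(4)},K_s^{(4)})\ge(1-o(1))\frac{s^4}{(36+12\sqrt6)\log s}$.
\end{theorem}

In the other direction, a recent theorem of Schillewaert and Verstra\"ete~\cite{SV} improves the constant of~\cite{KMV}. Our only contribution here is a sampling argument that verifies their hypotheses.

\begin{proposition}\label{upper}
For fixed $r\ge3$, $\displaystyle r(T^{(r)},K_s^{(r)})\le(1+o(1))\frac{s^r}{(r-2)(r-1)!\,\log s}$.
\end{proposition}

So the least independence number of a $T^{(r)}$-free $r$-graph is known up to a factor $(r(r-1)/(r-2))^{1/r}$, which tends to $1$ as $r$ grows. We do not determine the asymptotics for any $r$, and we do not know whether the random bound can be beaten when $r\ne4$. A factor $r$ of the remaining gap is the usual one between greedy and largest independent sets. The analogous gap is open for \eqref{r3s} and for Steiner triple systems (see~\cite{SV}).

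Theorem~\ref{main} uses no greedy process. From~\cite{CJMS,HHKP} we take the principle that triangles are cheap to destroy when many neighborhoods coincide. Those papers arrange this with blow-ups. We use instead a random Cayley sum hypergraph, restricted to a sparse random subset of the group. (Random Cayley sum hypergraphs on a whole group are studied, for other purposes, in~\cite{CL}.) As in~\cite{BK,FGM,CJMS,HHKP}, sets that meet a neighborhood heavily are handled by showing that there are few of them. Theorem~\ref{four} starts from a blow-up of a partial Steiner system, an example considered in~\cite{KMV}, and adds three further kinds of edges. These are chosen by the R\"odl nibble~\cite{R}, which Eustis and Verstra\"ete~\cite{EV} used to build partial Steiner systems with the independence number of a random hypergraph.

Section~\ref{prelim} collects notation and quoted results. Theorems~\ref{main} and~\ref{four} are proved in Sections~\ref{secmain} and~\ref{secfour}, assuming three probabilistic lemmas, and Proposition~\ref{upper} is proved in Section~\ref{secupper}. Section~\ref{secconc} proves the lemmas.

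\section{Preliminaries}\label{prelim}

Logarithms are natural. Implied constants may depend on $r$ and on parameters that have been fixed, and ``w.h.p.'' means with probability $1-o(1)$. A \emph{$p$-random} subset contains each element independently with probability $p$. The \emph{degree} of a set of vertices is the number of edges containing it. The \emph{codegree} of vertices $u\ne v$ of an $r$-graph is the number of $(r-1)$-sets that form an edge with each of them. A hypergraph is \emph{linear} if any two edges share at most one vertex.

If $X$ is binomial with mean $\mu$, then
\begin{equation}\label{chernoff}
\PP[X\ge x]\le(e\mu/x)^x\quad(x\ge\mu),\qquad
\PP[X\le x]\le e^{-\mu}(e\mu/x)^x\quad(0<x\le\mu).
\end{equation}
If $\ca W$ is a family of $M$-sets, then by the union bound (compare~\cite{ET})
\begin{equation}\label{disjoint}
\PP[\text{a $p$-random set contains $j$ pairwise disjoint members of }\ca W]\le(|\ca W|p^M)^j.
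\end{equation}
Now let $X=X_1+\dots+X_N$, where the $X_i\in[0,1]$ are functions of independent random variables, each of which affects at most $\kappa$ of the $X_i$. Finner's inequality~\cite{F} gives $\EE e^{\lambda X/\kappa}\le\prod_i(\EE e^{\lambda X_i})^{1/\kappa}$ for real $\lambda$. The usual exponential moment argument then yields (see also~\cite{GLSS})
\begin{equation}\label{readk}
\PP[X\ge x]\le e^{(2\EE X-x)/\kappa},\qquad
\PP[|X-\EE X|\ge\xi N]\le2e^{-2\xi^2N/\kappa}.
\end{equation}

The next result is needed only for Proposition~\ref{upper}.

\begin{theorem}[{\cite[Theorem 1.2]{SV}}]\label{SV}
Fix $r\ge2$ and $\gamma>0$. Suppose that an $r$-graph on $N$ points has maximum vertex degree at most $D^{r-1}$, that every $j$-set with $2\le j<r$ has degree at most $D^{r-j-\gamma}$, and that all codegrees are at most $D^{r-1-\gamma}$. Then it has an independent set of size at least $(1-o(1))N(\log D)^{1/(r-1)}/D$, as $D\to\infty$.
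\end{theorem}

\section{Independence number: Proof of Theorem~\ref{main}}\label{secmain}

Fix $0<\ep<1/2$ and set
\[ L=\log n,\qquad d=\big((r-1)(r-1)!\,nL\big)^{1/r},\qquad p=\frac dn,\qquad k=\lceil(1+\ep)d\rceil. \]
It suffices to find, for large $n$, a $T^{(r)}$-free $r$-graph on $n$ points with no independent $k$-set. Since $\log(1/p)\sim(1-1/r)L$, we have
\begin{equation}\label{param}
p\binom kr\sim(1+\ep)^{r-1}k\log(1/p),\qquad k^r=\Theta(nL),\qquad kp\le n^{-1/4}.
\end{equation}
Let $\Gamma$ be a vector space over $\mathbb F_3$ with $n^2/L^3\le|\Gamma|<3n^2/L^3$, and write $\sigma(X)$ for the sum of the elements of $X\subseteq\Gamma$. Our vertex set is supplied by the following lemma.

\begin{lemma}\label{sums}
There is an $n$-set $V\subseteq\Gamma$ such that
\begin{enumerate}
\item[(V1)] each nonzero $g\in\Gamma$ equals $u-v$ for at most $L^4$ pairs $(u,v)\in V^2$;
\item[(V2)] in every $k$-set $K\subseteq V$, only $o(k^r)$ of the $r$-subsets have the same sum as another $r$-subset of $K$, uniformly in $K$.
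\end{enumerate}
\end{lemma}

Fix such a $V$, let $A$ be a $p$-random subset of $\Gamma$, and put
\[ N_g=\{v\in V:g+v\in A\}\qquad(g\in\Gamma). \]
An $r$-set $e\subseteq V$ is \emph{closed by $g$} if $e\subseteq N_g$, and is \emph{open} if no $g$ closes it. Let $H$ consist of the open $r$-sets $e$ with $\sigma(e)\in A$. The neighborhood of an $(r-1)$-set $R$ lies in $N_{\sigma(R)}$, which contains no open $r$-set. Hence $H$ is $T^{(r)}$-free.

The size of $\Gamma$ is chosen so that a given $r$-set is closed with probability at most $|\Gamma|p^r=O(L^{-2})$. We need a version of this that holds inside every $k$-set. Call $g$ \emph{large} for a $k$-set $K\subseteq V$ if $|N_g\cap K|\ge k/L^6$, and \emph{small} otherwise. Let $h=\lceil kL/\sqrt{\log L}\,\rceil$.

\begin{lemma}\label{typical}
W.h.p.\ the following hold for all distinct $g,g'\in\Gamma$ and all $k$-sets $K\subseteq V$.
\begin{enumerate}
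\item[(A1)] $|N_g|\le(1-\ep/4)k$ and $|N_g\cap N_{g'}|\le L$.
\item[(A2)] At most $L^{17}$ elements are large for $K$.
\item[(A3)] Fewer than $h$ elements of $A$ have the form $\sigma(e)$, where $e$ is an $r$-subset of $K$ closed by an element that is small for $K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
A \emph{profile} consists of a $k$-set $K\subseteq V$, distinct elements $g_1,\dots,g_q\in\Gamma$ with $0\le q\le L^{17}$, and sets $K_1,\dots,K_q\subseteq K$ with $|K_i|\le(1-\ep/4)k$ and $|K_i\cap K_j|\le L$ for $i\ne j$. Write $\sum_i|K_i|=\beta k$. By inclusion-exclusion, $\beta\le1+o(1)$.

There are at most $(e/p)^k$ choices for $K$ and $e^{o(k)}$ choices for the $g_i$. The $K_i$ are described by a subset of $K\times[q]$ of size at most $2k$, for which there are $e^{O(k\log L)}$ choices. So the number of profiles is at most
\begin{equation}\label{profiles}
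\exp\{(1+o(1))k\log(1/p)\}.
\end{equation}

Given a profile, define the disjoint sets
\[ F=\bigcup_i(g_i+K_i),\qquad
U=\Big\{\sigma(e):e\in\tbinom Kr,\ e\not\subseteq K_i\text{ for all }i\Big\}\setminus F. \]
Say that the profile \emph{occurs} if $F\subseteq A$ and $|U\cap A|\le h$.

Suppose that (A1)--(A3) hold and that $K$ is an independent $k$-set of $H$. Let $g_1,\dots,g_q$ be the large elements for $K$, and let $K_i=N_{g_i}\cap K$. This is a profile, and $F\subseteq A$. Each element of $U\cap A$ is the sum of an $r$-set $e\subseteq K$ that lies in no $K_i$. Since $e\notin H$, some element closes $e$, and that element must be small. By (A3) the profile occurs. It therefore suffices to show that w.h.p.\ no profile occurs.

Fix a profile. By (V1), two distinct translates of $V$ share at most $L^4$ elements, so $|F|=\beta k-o(k)$. Also
\[ \binom{|K_i|}r\le\Big(\frac{|K_i|}k\Big)^r\binom kr\le\Big(1-\frac\ep4\Big)\frac{|K_i|}k\binom kr, \]
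so (V2) gives $|U|\ge(1-\beta+\ep\beta/4-o(1))\binom kr$. In particular $p|U|=\Theta(kL)$, while $h=o(kL)$. By \eqref{chernoff}, the profile occurs with probability at most
\[ p^{|F|}\exp\{-(1-o(1))p|U|\}. \]
By \eqref{param} this is at most $\exp\{-(\psi-o(1))k\log(1/p)\}$, where
\[ \psi=\beta+(1+\ep)\Big(1-\beta+\frac{\ep\beta}4\Big)\ge1+\ep-\frac{3\ep\beta}4\ge1+\frac\ep4-o(1). \]
Comparison with \eqref{profiles} completes the proof.
\end{proof}

Corollary~\ref{cor} follows, since $\log n\sim r\log s$ when $n$ has order $s^r/\log s$.

\section{Beyond the random bound: Proof of Theorem~\ref{four}}\label{secfour}

We divide the points into classes of size nearly $s$ and keep each neighborhood inside one class. A set with at most one point per class will be independent or not according to the classes it meets. In the union bound each of its points then costs $2\log s$ rather than $3\log s$. The difficulty is to exclude the sets that use a class more than once, and for this we need edges of several kinds. They are chosen together by the following lemma.

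\begin{lemma}\label{matching}
For every $\ep>0$ there is $\rho>0$ such that the following holds as $m\to\infty$. Let $\ca L$ be a linear hypergraph on at most $m^4$ vertices, with edges of size $3$ or $4$ and all vertex degrees $(1+o(1))m$. Let $\mathfrak F$ be a collection of at most $\exp(m^{1/2})$ families $\ca F\subseteq\ca L$, each of maximum vertex degree at most $|\ca F|/m^{3/5}$. Then one can define on one probability space a $\rho$-random vertex set $\ca R$, a matching $\ca M\subseteq\ca L$ avoiding $\ca R$, and an event $\ca G$ of probability $1-o(1)$, so that
\[ \PP[\ca G\text{ and }\ca M\cap\ca F=\emptyset]\le\exp\{-(1-\ep)|\ca F|/m\}\qquad\text{for all }\ca F\in\mathfrak F. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{four}]
Let $\varphi=4(1-\sqrt{2/3})$, which is the minimum of $4-6x+3x^3$ on $[0,1]$. Fix a small $\ep>0$ and put
\[ k=\lfloor(1-\ep)s\rfloor,\qquad t=\lfloor(1-2\ep)s\rfloor,\qquad
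m=\Big\lfloor\frac{(1-2\ep)\varphi k^3}{48\log s}\Big\rfloor. \]
Take $m$ disjoint \emph{classes} of $t$ points each. Since $48/\varphi=36+12\sqrt6$, it is enough to find a $T^{(4)}$-free $4$-graph on these $mt$ points with no independent $s$-set.

\medskip\noindent\textbf{The construction.} Below, $X,Y,Z,W$ denote distinct classes. Assign a \emph{slot} to each triple of points as follows. A triple meeting $X,Y,Z$ has slot $\{X,Y,Z\}$. A triple made of a pair $J\subseteq X$ and a point of $Y$ has slot $(J,Y)$. A triple inside a class is its own slot. A \emph{block} is a family of $4$-sets of one of three kinds.
\begin{enumerate}
\item[I.] All $4$-sets with one point in each of $X,Y,Z,W$.
\item[II.] For a fixed pair $J\subseteq X$, all sets $J\cup\{y,z\}$ with $y\in Y$ and $z\in Z$.
\item[III.] For a fixed triple $J\subseteq X$, all sets $J\cup\{y\}$ with $y\in Y$.
\end{enumerate}
Within a single block, the neighborhood of any triple lies in one class.

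Let $\ca L$ be the hypergraph on the slots in which each block is represented by the slots of the triples it covers. A block of kind I has four slots. One of kind II has the slots $\{X,Y,Z\}$, $(J,Y)$ and $(J,Z)$. One of kind III has the slot $J$ and the three slots $(J',Y)$ with $J'\in\binom J2$. Two slots lie in at most one block, so $\ca L$ is linear. The three types of slot have degrees
\[ m-3+3\binom t2,\qquad m+t-4,\qquad m-1, \]
all of which are $(1+o(1))m$. There are fewer than $m^4$ slots.

Apply Lemma~\ref{matching}, with the collection $\mathfrak F$ described below, and call the slots in $\ca R$ \emph{reserved}. Let $H$ consist of the $4$-sets in the blocks of $\ca M$, together with
\begin{enumerate}
\item[IV.] all sets $J\cup J'$, where $J\subseteq X$ and $J'\subseteq Y$ are pairs and both $(J,Y)$ and $(J',X)$ are reserved.
\end{enumerate}
A triple whose slot is not reserved is covered by at most one block of $\ca M$ and by no edge of kind IV. A triple whose slot is reserved is covered only by edges of kind IV. This can happen only for a slot $(J,Y)$, and the neighborhood then lies in $Y$. So every neighborhood lies in one class. No class contains an edge, and hence $H$ is $T^{(4)}$-free.

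\medskip\noindent\textbf{Sets that repeat classes.} Let $\ell=\lceil\log^2s\rceil$. W.h.p.\ the following hold.
\begin{enumerate}
\item[(R1)] Among any $\ell$ pairs lying in $\ell$ distinct classes, some two form an edge of kind IV.
\item[(R2)] For all $X\ne Y$, every $\ell$-subset of $X$ contains a pair $J$ with $(J,Y)$ reserved.
\end{enumerate}
Indeed, the failure probabilities are at most $(mt)^{2\ell}(1-\rho^2)^{\binom\ell2}$ and $m^2t^\ell(1-\rho)^{\binom\ell2}$.

Assume (R1) and (R2). Let $S$ be an independent $s$-set, and let $X$ be a class containing the most points of $S$. By (R1), fewer than $\ell$ classes contain two or more points of $S$. By (R2), every class other than $X$ contains fewer than $\ell$ points of $S$. As $s-\ell^2\ge k$, we can choose $B\subseteq S\cap X$ and a set $P$ of other classes, all meeting $S$, with $|B|+|P|=k$.

Let $\ca F(X,B,P)$ consist of the blocks of kind I with all four classes in $P$, those of kind II with $J\subseteq B$ and $Y,Z\in P$, and those of kind III with $J\subseteq B$ and $Y\in P$. Each of these blocks has a $4$-set inside $S$, so $\ca M\cap\ca F(X,B,P)=\emptyset$.

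\medskip\noindent\textbf{The union bound.} Let $\mathfrak F$ consist of the families $\ca F(X,B,P)$ for all classes $X$, all $B\subseteq X$, and all sets $P$ of $k-|B|$ other classes. Write $|P|=xk$ and $|B|=yk$. Then $x+y=1$, and $x\ge\ep/2$ because $|B|\le t$. The identity
\[ x^4+6x^2y^2+4xy^3=x(4-6x+3x^3) \]
gives
\[ |\ca F(X,B,P)|=\binom{xk}4+\binom{yk}2\binom{xk}2+\binom{yk}3xk\ge(1-o(1))\frac{\varphi xk^4}{24}. \]
Each slot lies in $O(s^2)$ blocks of this family, and $m^{3/5}=o(s^2)$. For given $x$, the number of triples $(X,B,P)$ is at most
\[ m2^t\binom m{xk}\le\exp\{(2+o(1))xk\log s\}. \]
So $\mathfrak F$ satisfies the hypotheses of Lemma~\ref{matching}. For each triple,
\[ \PP[\ca G\text{ and }\ca M\cap\ca F(X,B,P)=\emptyset]\le\exp\Big\{-\Big(\frac{1-\ep}{1-2\ep}-o(1)\Big)2xk\log s\Big\}. \]
Summing over the triples and the at most $k$ values of $x$, we find that w.h.p.\ $\ca M$ meets every family in $\mathfrak F$. Thus w.h.p.\ $H$ has no independent $s$-set.
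\end{proof}

\section{The upper bound: Proof of Proposition~\ref{upper}}\label{secupper}

Fix $c>0$. Suppose that, for arbitrarily large $s$, there is a $T^{(r)}$-free $r$-graph on $n=\lfloor cs^r/\log s\rfloor$ points with no independent $s$-set. Its $(r-1)$-sets have degree less than $s$. By double counting, its $j$-sets have degree at most $sn^{r-1-j}/(r-j)!$ for $1\le j<r$.

Fix $0<\delta<1/4$ and keep each vertex independently with probability $\rho=s^{-1-2\delta}$. Put
\[ N=\rho n=s^{r-1-2\delta+o(1)},\qquad \Delta=\frac sn\cdot\frac{N^{r-1}}{(r-1)!}. \]
W.h.p.\ $(1+o(1))N$ vertices are kept, and by \eqref{chernoff} every $(r-1)$-set has at most $\log n$ kept neighbors.

Condition on a vertex $v$ being kept. Its degree in the sample has mean at most $\Delta$. By the bounds on the degrees of $j$-sets, its variance is $O(\Delta(1+\Delta/N))=o(\Delta^2)$. The sum of the codegrees of $v$ with other vertices in the sample has mean at most $\Delta\rho s=\Delta s^{-2\delta}$. So with probability $1-o(1)$, the degree of $v$ is at most $(1+o(1))\Delta$ and all its codegrees are at most $\Delta s^{-\delta}$.

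Delete the exceptional vertices. We obtain an induced subgraph on $(1+o(1))N$ points with maximum degree at most $D^{r-1}$, where $D^{r-1}=(1+o(1))\Delta$ and $D=s^{r-2-2\delta+o(1)}$. For $2\le j<r$, its $j$-sets have degree at most
\[ (2N)^{r-1-j}\log n\le D^{r-j}s^{-1+2\delta+o(1)}. \]
Theorem~\ref{SV} therefore applies with $\gamma=\delta/r$, and gives
\[ s^{r-1}\ge(1-o(1))\frac{N^{r-1}\log D}{\Delta}=(1-o(1))(r-1)!\,(r-2-2\delta)\frac ns\log s. \]
Letting $\delta\to0$, we get $c\le1/((r-2)(r-1)!)$. \qed

\section{Concentration}\label{secconc}

It remains to prove Lemmas~\ref{sums}, \ref{typical} and~\ref{matching}. The first two subsections use the notation of Section~\ref{secmain}.

\subsection{Proof of Lemma~\ref{sums}}

Let $V_0$ be a $\rho$-random subset of $\Gamma$, where $\rho=2n/|\Gamma|$. W.h.p.\ $|V_0|\ge n$. For $g\ne0$, the number of cosets of $\{0,g,2g\}$ containing at least two points of $V_0$ is binomial with mean at most $|\Gamma|\rho^2\le4L^3$. Each such coset gives at most three representations of $g$ as a difference. By \eqref{chernoff}, $V_0$ satisfies (V1) w.h.p.

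Let $Z\subseteq\Gamma$ have at most $k$ elements. Call $g\in\Gamma$ \emph{popular} for $Z$ if, for some $2\le j\le r$, at least $k^{j-1}/L$ sets $Y\in\binom Z{j-1}$ are such that $g+\sigma(Y)$ is the sum of a $j$-subset of $Z$. Counting pairs of subsets shows that at most $rk^rL$ elements are popular. Note that $\rho\cdot rk^rL=O(L^5)$. We claim that w.h.p.
\begin{equation}\label{popular}
\text{every $Z\subseteq V_0$ with $|Z|\le k$ has fewer than $4r|Z|+\sqrt k$ popular elements in $V_0\setminus Z$.}
\end{equation}
Indeed, put $x=4rz+\sqrt k$. By \eqref{chernoff}, the expected number of violating sets of size $z$ is at most
\[ (2n)^z\big(O(L^5)/x\big)^x\le(2n)^zk^{-x/3}\le k^{-\sqrt k/3}. \]
Fix $V_0$ with all these properties, and let $V$ be any $n$-subset of it.

\begin{claim}\label{collide}
Fix $0<\xi<1$ and $2\le j\le r$. For large $n$, every $k$-set $K\subseteq V$ has fewer than $\xi k^j$ subsets $X$ of size $j$ for which some $j$-set $X'\subseteq K\setminus X$ has the same sum.
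\end{claim}

If two distinct $r$-sets $e,e'$ have the same sum, then so do $e\setminus e'$ and $e'\setminus e$, and these have at least two elements. A $j$-set lies in at most $k^{r-j}$ $r$-subsets of $K$, so the claim implies (V2).

\begin{proof}
Suppose that $\ca X$ is a family of at least $\xi k^j$ such sets, and fix one $X'$ for each $X\in\ca X$. Call $u$ a \emph{partner} of $v$ if $v\in X$ and $u\in X'$ for at least $k^{j-1}/L$ sets $X\in\ca X$. Each vertex has at most $rL$ partners. Let $Z_0$ be the set of vertices that are partners of more than $L^2$ vertices, so $|Z_0|\le rk/L$. Say that $v\in X$ is \emph{tied} in $X$ if $X'\setminus Z_0$ contains a partner of $v$.

We first count the sets $X\in\ca X$ in which every vertex is tied. At most $rL^3k^{j-1}$ sets contain two vertices with a common partner outside $Z_0$. Any other such set can be written as $X=\{x_1,\dots,x_j\}$, with $X'=\{x_1',\dots,x_j'\}$ and $x_i'$ a partner of $x_i$. There are at most $(rkL)^{j-1}$ choices for the pairs $(x_i,x_i')$ with $i\ge2$. These determine the nonzero element $x_1-x_1'$, which leaves at most $L^4$ choices by (V1). The total is $o(k^j)$.

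Hence at least $\xi k^j/2$ members of $\ca X$ have an untied vertex. It follows that there is a set $Q$ of at least $\xi k/4$ vertices, each untied in at least $\xi k^{j-1}/4$ members of $\ca X$.

Let $Z_1$ be an $\eta$-random subset of $K$, where $\eta=\xi/(200r)$, and put $Z=Z_0\cup Z_1$. Fix $v\in Q$. For each $X$ in which $v$ is untied, let
\[ W_X=(X\setminus\{v\})\cup(X'\setminus Z_0). \]
The set $X'\setminus Z_0$ contains no partner of $v$, so each vertex lies in at most $k^{j-2}+k^{j-1}/L$ of the sets $W_X$. The number of $X$ with $W_X\subseteq Z_1$ therefore has mean $\Omega(k^{j-1})$ and variance $O(k^{2j-2}/L)$. For each such $X$ we have $X\setminus\{v\}\subseteq Z$, $X'\subseteq Z$ and $v+\sigma(X\setminus\{v\})=\sigma(X')$. By Chebyshev's inequality, $v$ is popular for $Z$ with probability $1-o(1)$.

So for some outcome, $|Z|\le2\eta k$ and at least $\xi k/8$ vertices of $K$ are popular for $Z$. This contradicts \eqref{popular}.
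\end{proof}

\subsection{Proof of Lemma~\ref{typical}}

The size of $N_g$ is binomial with mean $d$, so w.h.p.\ it is at most $(1+\ep/2)d\le(1-\ep/4)k$ for all $g$. For $g\ne g'$, the pairs $\{g+v,g'+v\}$ with $v\in V$ form a graph of maximum degree at most two. If $|N_g\cap N_{g'}|>L$, then $A$ contains at least $L/3$ disjoint pairs of this kind. By \eqref{disjoint} this has probability at most $(np^2)^{L/3}\le n^{-L/12}$. This proves (A1).

For $B\subseteq\Gamma$ and a $k$-set $K\subseteq V$, put $b(g)=|(g+K)\cap B|$. Let $\ca C(B,K)$ be the family of $r$-sets $e\subseteq K$ such that
\begin{enumerate}
\item[(i)] $g+e\subseteq B$ for some $g$ with $b(g)<k/L^6$, or
\item[(ii)] $u+\sigma(R)\in B$ for some $(r-1)$-set $R\subseteq e$ and some $u\in R$.
\end{enumerate}

\begin{claim}\label{closed}
Let $B$ be a $p'$-random subset of $\Gamma$ with $p'\le p$. W.h.p., for every $k$-set $K\subseteq V$, at most $L^{17}$ elements $g$ have $b(g)\ge k/L^6$, and $|\ca C(B,K)|\le k^r/L$.
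\end{claim}

\begin{proof}
Fix $K$. We show that the conclusions fail with probability $O(n^{-2k})$.

Consider the $20$-sets that lie in a translate of $K$. Since $|\Gamma|(kp)^{20}\le n^{-3}$, inequality \eqref{disjoint} lets us assume that $B$ does not contain $k$ disjoint such sets. Let $B^*$ be the union of a maximal disjoint family of them inside $B$, and put $\nu(g)=|(g+K)\cap B^*|$. Then $|B^*|\le20k$, and $b(g)<\nu(g)+20$ for all $g$. By (V1), two distinct elements lie together in at most $L^4$ of the sets $g+K$, so
\begin{equation}\label{energy}
\sum_g\nu(g)(\nu(g)-1)\le400k^2L^4.
\end{equation}
Thus only $O(L^{16})$ elements have $b(g)\ge k/L^6$. Also by \eqref{energy}, the elements $g$ with $\nu(g)\ge2$ account for at most
\[ (k/L^6)^{r-2}\sum_{g:\,\nu(g)\ge2}b(g)^2=O(k^r/L^2) \]
sets of type (i).

An element with $\nu(g)\le1$ accounts for $O(1)$ sets of type (i), and for none unless $b(g)\ge r$. The number of $g$ with $b(g)\ge r$ has mean at most $|\Gamma|(kp)^r=O(k^r/L^2)$. Each element of $\Gamma$ lies in $g+K$ for exactly $k$ values of $g$. By \eqref{readk}, this number exceeds $k^r/L^{3/2}$ with probability at most $\exp\{-k^{r-1}/(2L^{3/2})\}\le n^{-2k}$.

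Finally, at most $k^{r-1}$ elements have the form $u+\sigma(R)$ with $u\in R\in\binom K{r-1}$. As $pk^{r-1}=O(L)$, inequality \eqref{chernoff} lets us assume that at most $kL$ of them lie in $B$. For $u'\in R\setminus\{u\}$ we have, in characteristic three,
\[ u+\sigma(R)=u'-u+\sigma(R\setminus\{u,u'\}). \]
By (V1), each such element therefore arises from at most $k^{r-3}L^4$ sets $R$. So there are at most $k^{r-1}L^5$ sets of type (ii).
\end{proof}

Taking $B=A$ gives (A2). For (A3), we separate the elements of $A$ that close an $r$-set from those that make it an edge. Split $A$ into $A_1$ and $A_2$ by independent fair coins. Let $\ca E$ be the event that, for some $K$, at least $2^{-r-2}h$ elements of $A_2$ are sums of members of $\ca C(A_1,K)$.

The set $A_1$ is $p/2$-random, so w.h.p.\ it satisfies Claim~\ref{closed}. Condition on such an $A_1$. The other elements lie in $A_2$ independently, with probability at most $p$, and $pk^r/L=O(k)$. By \eqref{chernoff}, the conditional probability of $\ca E$ is at most
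\[ n^k\big(O(k)/h\big)^{2^{-r-2}h}=\exp\big\{kL-\Omega(kL\sqrt{\log L})\big\}. \]
Thus $\PP[\ca E]=o(1)$.

Now condition instead on a set $A$ for which (A3) fails. Choose $K$ and $h$ sets $e\in\binom Kr$ with distinct sums in $A$, each closed by a small element $g_e$. For each of them, with probability at least $2^{-r-1}$,
\[ \sigma(e)\in A_2\qquad\text{and}\qquad(g_e+e)\setminus\{\sigma(e)\}\subseteq A_1. \]
When this happens, $e\in\ca C(A_1,K)$. Indeed, if $\sigma(e)\notin g_e+e$ then (i) holds. Otherwise $g_e=\sigma(e\setminus\{v\})$ for some $v\in e$, and (ii) holds with $R=e\setminus\{v\}$.

The number of sets $e$ for which this happens is at most $h$ and has mean at least $2^{-r-1}h$. So it is at least $2^{-r-2}h$ with probability at least $2^{-r-2}$. It follows that (A3) fails with probability at most $2^{r+2}\PP[\ca E]=o(1)$. \qed

\subsection{Proof of Lemma~\ref{matching}}

Choose a small constant $\theta>0$ and then a large integer $I$ so that
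\begin{equation}\label{theta}
e^{-4\theta}\sum_{i=1}^I\theta u_i>1-\ep,\qquad\text{where }u_i=e^{-i\theta}.
\end{equation}
Let $\rho=1-e^{-\theta}$ and choose $\ca R$. We build $\ca M$ in $I$ rounds. A set of vertices is \emph{intact} if it avoids $\ca R$ and all edges selected so far. In round $i$ we examine, in a fixed order, the edges $f$ that were intact when the round began. We \emph{select} each independently with probability
\[ \pi_i(f)=\frac\theta m\,u_i^{1-|f|}. \]
A selected edge is added to $\ca M$ if it was still intact when examined. Clearly $\ca M$ is a matching avoiding $\ca R$.

For a vertex $x$ and a family $\ca F\in\mathfrak F$, define at the start of round $i$
\[ D_i(x)=\sum_{f\ni x}u_i^{1-|f|}\,\mathbf 1[f\setminus\{x\}\text{ is intact}],\qquad
D_i(\ca F)=\sum_{f\in\ca F}u_i^{-|f|}\,\mathbf 1[f\text{ is intact}]. \]
The index $I+1$ refers to the end of the process.

\begin{claim}\label{track}
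W.h.p., for all $i\le I+1$, we have $D_i(x)=(1+o(1))m$ for every vertex $x$ intact at the start of round $i$, and $D_i(\ca F)=(1+o(1))|\ca F|$ for every $\ca F\in\mathfrak F$.
\end{claim}

\begin{proof}
Condition on a history for which the estimates hold at $i$. At an intact vertex the selection probabilities sum to $(1+o(1))\theta$, and each is $O(1/m)$. By linearity, an intact set of $j\le4$ vertices remains intact through round $i$ with probability $(1+o(1))e^{-j\theta}$. So $D_{i+1}(\ca F)$ has mean $(1+o(1))D_i(\ca F)$. Each selection affects at most $4|\ca F|/m^{3/5}$ of its terms.

For an intact vertex $x$, evaluate $D_{i+1}(x)$ ignoring the selections of edges through $x$. This makes no difference if $x$ remains intact. The resulting sum has mean $(1+o(1))D_i(x)$. The sets $f\setminus\{x\}$ are pairwise disjoint, so each selection affects at most four of its terms.

All terms are bounded by a constant. By \eqref{readk}, a deviation of $m/\log m$ in a vertex sum, or of $|\ca F|/\log m$ in a family sum, has probability at most $\exp\{-\Omega(m^{3/5}/\log^2m)\}$. A union bound gives the estimates at $i+1$. For $i=1$ the two means are exactly the degree of $x$ and $|\ca F|$, and the same argument applies to the independent choices defining $\ca R$.
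\end{proof}

Let $\ca G$ be the event in Claim~\ref{track}, and fix $\ca F\in\mathfrak F$. Let $\Pi$ be the running total of $\pi_i(f)$ over all examinations at which $f\in\ca F$ and $f$ is still intact. Selecting $f$ at such an examination puts it in $\ca M$. Since $(1-\pi)e^\pi\le1$, the process
\[ e^\Pi\,\mathbf 1[\ca M\cap\ca F=\emptyset] \]
is a supermartingale with initial value $1$.

An edge that is intact at the end of round $i$ was intact when examined in that round. So on $\ca G$, by \eqref{theta}, the final value of $\Pi$ is at least
\[ \sum_{i=1}^I\frac{\theta u_i}m\,e^{-4\theta}D_{i+1}(\ca F)\ge(1-\ep)\frac{|\ca F|}m. \]
Markov's inequality completes the proof. \qed

\end{document}
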